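\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\F}{{\mathbb F}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\U}{{\rm U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tchi}{\tilde{\chi}}
\newcommand{\tpsi}{\tilde{\psi}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\un}{\mathrm{un}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inv}{inv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

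\begin{document}
\title[Character tables of extended linear and unitary groups]
{The character tables of finite general linear and unitary groups extended by transpose inverse in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of $2$ and let $\tau$ be the transpose inverse automorphism. We determine the character tables of $\GL(n,\F_q)\langle\tau\rangle$ and $\U(n,\F_{q^2})\langle\tau\rangle$ for every $n$. The answer is a closed formula in symmetric functions, of the same kind as Green's formula for $\GL(n,\F_q)$. Its main ingredient is the matrix of values of the extended unipotent characters on the $2$-elements of the outer coset, which we compute, with all signs, in terms of raising operators. The proof identifies surgery on bilinear forms with a vertex operator.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $q$ be a prime power, put $G_n=\GL(n,\F_q)$ and $U_n=\U(n,\F_{q^2})$, and write $g'$ for the transpose of a matrix $g$. Both groups admit the automorphism $\tau:g\mapsto (g')^{-1}$, and we consider the split extensions $G_n\langle\tau\rangle$ and $U_n\langle\tau\rangle$. The $\tau$-invariant irreducible characters of $G_n$ and $U_n$ are the real-valued ones. Each has two extensions, which differ by a sign on the outer coset, and all other irreducible characters of the extended group vanish there. The classes in $G_n\tau$ are the isometry classes of non-degenerate bilinear forms of dimension $n$ over $\F_q$, and by \cite[Theorem 2.1]{GV} the same forms label the classes in $U_n\tau$. Since the characters of $G_n$ and $U_n$ are known, the character table of either extension comes down to one square matrix, with rows indexed by real-valued characters and columns indexed by bilinear forms.

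Gow and Vinroot \cite{GV} studied the columns belonging to square roots of regular unipotent elements. Here we find the whole matrix, for both groups and all $n$, when $q$ is even. This is the case in which $\tau$ is unipotent, so that the Jordan decomposition does not reduce the problem to connected groups.

In Section \ref{forms}, we describe an operation of surgery on bilinear forms, and we write down forms $b(k,\omega)$, indexed by a sequence $k$ of odd integers and some signs $\omega$, which will turn out to represent the $2$-elements of the coset. Section \ref{induction} expresses Lusztig induction on the coset in terms of the primary decomposition of forms. In Section \ref{unipotent}, we prove a branching rule and an orthogonality relation for the extended unipotent characters. These are used in Section \ref{vertex} to show that surgery acts on their span by a vertex operator, which is the central step. Section \ref{symbols} is combinatorial. It introduces symmetric functions $K_{k,e}$ in two alphabets, each given by a finite raising operator formula.

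The main results, obtained in Section \ref{values}, are the following.

\medskip
\noindent (Theorems \ref{unipotentvalues} and \ref{table}) Let $q$ be even. The values of the extended unipotent characters of $G_n$ on $b(k,\omega)$ are the Schur coefficients of
\[
q^{d(k)}\sum_{e}\omega^e\,(\sqrt q)^{\nu(c(e))}K_{k,e}(q^{-1}),
\]
where $d(k)$ and $\nu(c(e))$ are explicit integers. The values of all extended characters on an arbitrary element of $G_n\tau$ are the Schur coefficients of a product of one such function with modified Hall--Littlewood functions, after a Fourier transform of the power sums. The table of $U_n\tau$ is obtained by writing $\sqrt{-q}$ in place of $\sqrt q$.
\medskip

The model for this statement is Green's description \cite{green} of the characters of $G_n$. Feit \cite{feit} extended the cuspidal characters to $G_n\langle\tau\rangle$, and Malle \cite{malle} and Digne and Michel \cite{DM94} developed Deligne--Lusztig theory for disconnected groups. For odd $q$, Waldspurger \cite{wald1} identified the extended quadratic-unipotent characters with characteristic functions of character sheaves. Building on this, Shu \cite{shu} reduced the table of $G_n\langle\tau\rangle$, for odd $q>n$, to the generalized Green functions of connected classical groups. For even $q$, the geometric classes of $2$-elements were found by Spaltenstein \cite{spalt}, and the ordinary and generalized Springer correspondences by Sorlin \cite{sorlin} and Lusztig \cite{luszdisc}. To our knowledge, the character table had not been determined for any even $q$ and general $n$. Our argument does not use character sheaves, and it needs no lower bound on $q$.

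Several tools are adapted from elsewhere. The passage from bilinear forms to linking forms comes from knot theory \cite{trotter}, and our iterated surgery sums are analogues of Hironaka's spherical functions \cite{hironaka}. The symbols are of the type introduced by Lusztig and Spaltenstein \cite{LSp}, and the combination of triangularity with orthogonality is the principle of the Lusztig--Shoji algorithm. The functions $K_{k,e}$ are variants of Shoji's Hall--Littlewood functions attached to symbols \cite{shoji}, and we study them with operators of Jing \cite{jing} and of Orr and Shimozono \cite{OS}. Waldspurger \cite{wald2} has related formulas for certain unipotent classes of symplectic groups.

\section{Bilinear forms and surgery} \label{forms}

\noindent From now on $q$ is a power of $2$, and a \emph{form} is a non-degenerate bilinear form over $\F_q$. Let $R=\F_q[t,t^{-1}]$ and $K=\F_q(t)$. Adjoin $s=t^{1/2}$, let the bar denote the involution $s\mapsto s^{-1}$, and put $y=s+s^{-1}$, so that $y^2=(1+t)(1+t^{-1})$. A star denotes conjugate transpose. A \emph{linking form} is a finite $R$-module $M$ with a non-singular hermitian pairing $\ell:M\times M\to sK/sR$. A hermitian $N\times N$ matrix $h$ with entries in $sR$ and $\det h\ne0$ \emph{presents} the linking form $R^N/shR^N$, $\ell(v,v_1)=v^*h^{-1}v_1$.

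Each class $\xi\in sK/sR$ has a unique representative which vanishes at $s=0$ and $s=\infty$. Let $\res\xi$ be the coefficient of $s^{-1}$ in its expansion at $\infty$. Composition with $\res$ identifies ${\rm Hom}_R(M,sK/sR)$ with the linear dual of $M$, and $\res\bar\xi=\res(t^{-1}\xi)$. Hence $\ell\mapsto\res\circ\,\ell$ is an equivalence between linking forms and forms, and we identify the two notions. The form with matrix $g$ is presented by $sg'+s^{-1}g$, and $t$ acts on it as $(g\tau)^2$.

Let $\Phi$ be the set of orbits in $\bar\F_q^\times\setminus\{1\}$ of the group generated by $\alpha\mapsto\alpha^q$ and $\alpha\mapsto\alpha^{-1}$. An orbit $f$ has even size $2d$, and its elements satisfy $\alpha^{q^d}=\alpha^\epsilon$ for a sign $\epsilon$. We write $d=d(f)$ and $\epsilon=\epsilon(f)$, and we also let $f$ denote the minimal polynomial of $\alpha+\alpha^{-1}$, evaluated at $y^2$. Every form is the orthogonal sum of a \emph{unipotent} form, on which $t$ is unipotent, and of components indexed by $\Phi$. By Wall \cite{wall}, the component at $f$ is determined by the Jordan type $\mu(f)$ of $t$ at $\alpha\in f$, which is an arbitrary partition. Its isometry group is the centralizer of a unipotent element of that type in a general linear ($\epsilon=1$) or unitary ($\epsilon=-1$) group over $\F_{q^d}$.

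Unipotent forms may be treated over $O=\F_q[[1+t]]$. We extend the valuation so that $s$ is a unit. Then $y$ has valuation $1$, and by \emph{pole order} we mean the negative of the valuation. On non-zero bar-invariant elements define
\[
\eta\bigl(x_0y^j(1+xy^2+\cdots)\bigr)=(-1)^{\Tr_{\F_q/\F_2}(x)}\qquad(x_0\in\F_q^\times,\ x\in \F_q).
\]
The norm of $\xi_0+\xi_1(1+t)$, with $\xi_i\in\F_q[[y^2]]$, is $\xi_0^2+(\xi_0\xi_1+\xi_1^2)y^2$. So a bar-invariant unit is a norm exactly when $\eta$ takes the value $1$ on it. The trace criterion for the splitting of a quadratic polynomial gives $\eta(f)=\epsilon(f)$.

Let $v\in M$, and let $a\in y\F_q(y^2)$ be a non-zero representative of $\ell(v,v)$. The \emph{surgery} of $M$ along $(v,a)$ is
\[
M(v,a)=\{(v_1,\xi)\in M\oplus K\mid \ell(v,v_1)+a\xi=0\text{ in }sK/sR\}\,/\,R(v,1),
\]
with the pairing $\ell(v_1,v_2)+\bar\xi_1a\xi_2$. If $h$ presents $M$, a computation of the dual lattice shows that $M(v,a)$ is presented by
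\begin{equation} \label{border}
\begin{pmatrix} h& sv\\ s^{-1}v^*& a+v^*h^{-1}v\end{pmatrix},
\end{equation}
which has determinant $a\det h$. The same definition applies over each completion, and surgery commutes with primary decomposition.

\begin{lemma} \label{hyperplanes}
Let $b$ be a form with module $M$. The hyperplanes $W$ on which $b$ is non-degenerate are in bijection with the pairs $(v,a)$ in which $a$ is monic of degree $-1$ in $y$, in such a way that $b|_W\cong M(v,a)$.
\end{lemma}

\begin{proof}
Use the presentation $h=sg'+s^{-1}g$, so that $M=\F_q^n$ is the dual of the space carrying $b$. A representative of $\ell(v,v)$ of negative degree must be $v'h^{-1}v=(v'g^{-1}v)y^{-1}+\cdots$. The scalar $v'g^{-1}v$ is non-zero exactly when $W=\ker v$ is a non-degenerate hyperplane, and a unique rescaling of $v$ then makes it $1$. Choose coordinates in which $v$ is the last basis vector. The corner entry of (\ref{border}) is now $0$, and the new basis vector can be used to clear the other entries in row and column $n$. What remains is the sum of the presentation of $b|_W$ and a $2\times2$ block which presents the zero module.
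\end{proof}

We next construct unipotent forms from three kinds of \emph{blocks}. A block of \emph{size} $\mu$ has one or two generators of annihilator $(1+t)^\mu$. The table gives their Gram matrix, in which $x\in\F_q$, and attaches one or two odd integers to the block. The inverse of the Gram matrix is a presentation.
\[
\begin{array}{llll}
\text{line}&\mu>0\text{ odd}& y^{-\mu}(1+xy^2)&(\mu)\\[3pt]
\text{even plane}&\mu\ge0\text{ even}& y^{-\mu}\left(\begin{smallmatrix}xy&s\\ s^{-1}&xy\end{smallmatrix}\right)&(\mu-1,\mu+1)\\[5pt]
\text{odd plane}&\mu>0\text{ odd}& y^{-\mu}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)&(\mu-2,\mu+2)
\end{array}
\]
Take a list of blocks of weakly decreasing sizes, ending with size $0$, in which no size occurs for both a line and an odd plane. The concatenation $k=(k_1,\ldots,k_r)$ of the attached integers is called an \emph{admissible sequence}. We identify sequences which differ only by final pairs $(-1,1)$, and we omit these pairs in examples. The dimension of the form is $|k|=\sum k_i$.

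Cut $\{1,\ldots,r\}$ into \emph{intervals} at the places where $k_i-k_{i+1}\ge4$. No block is cut, and each odd plane is an interval by itself. An interval is \emph{free} if it is neither an odd plane nor the last interval. Given a sign $\omega_I$ for each free interval $I$, let $b(k,\omega)$ be the orthogonal sum of the blocks, where $(-1)^{\Tr x}=\omega_I$ in the first block of $I$, and $x=0$ in all other blocks.

\begin{lemma} \label{minors}
Let $S$ be a hermitian $r\times r$ matrix which is congruent modulo $sO$ to the Gram matrix of $r$ elements of $b(k,\omega)$. Let $\Delta_i$ be its leading principal minors, with $\Delta_0=1$. Then $\Delta_i$ has pole order at most $k_1+\cdots+k_i$. There is an $S$ for which equality holds for all $i$, and for every such $S$ we have $\eta(\Delta_j/\Delta_i)=\omega_I$ for each free interval $I=\{i+1,\ldots,j\}$.
\end{lemma}

\begin{proof}
The pole order of $\Delta_i$ has the parity of $i$, and $\xi+\bar\xi$ always has smaller pole order than $\xi\neq 0$. In particular, if $B$ is the matrix of a block and $v$ is integral, then the pole order of $v^*Bv$ is at most the first integer attached to the block, and the valuation of $v^*B^{-1}v$ is at least the last. The first integers of the successive blocks decrease weakly, and so do the last.

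Let $S_0$ be the block diagonal Gram matrix, and let $\mu_i$ be the size of the block containing $i$. A hermitian matrix over $sO$ has the form $B+B^*$, so it is a Gram matrix of vectors in planes of size $0$. After lengthening $k$ we therefore have $S=V^*S_0V$ with $V$ integral, and
\[
\Delta_i=\sum_{|J|=|J'|=i}\overline{V_J}\,\det(S_0)_{JJ'}\,V_{J'},
\]
where the $V_J$ are the maximal minors of the first $i$ columns of $V$. Each term has pole order at most $\mu_1+\cdots+\mu_i$. This is the required bound when $i$ ends a block, and parity gives the bound when $i$ begins an even plane. If $i$ begins an odd plane, the terms with $J\ne J'$ pair off into traces. Moreover a set $J$ with $\sum_J\mu_j$ maximal contains just one index of some odd plane, so that $\det(S_0)_{JJ}=0$. Thus the pole order is less than $\mu_1+\cdots+\mu_i$, and parity again gives the bound. Equality is attained by $S_0$, once the first basis vector of each plane is chosen with largest possible pole order.

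Suppose that equality holds, and let the cut after $i$ border a free interval. Then $\mu_i>\mu_{i+1}$, so $V_{\{1,\ldots,i\}}$ is a unit. Hence $\Delta_i$ is a norm times $\det(S_1+E)$, where $S_1$ is the leading $i\times i$ part of $S_0$ and $E$ is a Gram matrix of vectors in the later blocks. The entries of $E$ have pole order at most $\mu_{i+1}$, and its diagonal entries have pole order at most $k_{i+1}\le k_i-4$. It suffices to show that $\det(1+S_1^{-1}E)$ is a norm.

If $\mu_{i+1}\le\mu_i-2$, then $S_1^{-1}E\equiv0\pmod{y^2}$ and $\Tr(S_1^{-1}E)$ has valuation at least $3$. The determinant is therefore $1$ modulo $y^4$, and it is a norm. If $\mu_{i+1}=\mu_i-1$, both blocks at the cut are planes. Then $E=B+B^*$, where $B$ has pole order at most $\mu_{i+1}$. With $C=1+S_1^{-1}B^*\in\GL(i,O)$ we have
\[
S_1+E=C^*(S_1+E_1)C,\qquad E_1=(C^*)^{-1}BS_1^{-1}B^*C^{-1}.
\]
The entries of $E_1$ have pole order at most $\mu_i-2$, and its diagonal entries have pole order at most $2\mu_{i+1}-k_i\le k_i-4$. So the preceding estimate applies to $E_1$.
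\end{proof}

\section{Lusztig induction on the outer coset} \label{induction}

\noindent Let $\bar G=\GL(n,\bar\F_q)$, let $F$ be the standard Frobenius map, and put $\tF=F\tau$. If $\sigma=g\tau\in G_n\tau$ and $g=z^{-1}\tF(z)$, the class of $U_n\tau$ attached to $\sigma$ in \cite[Theorem 2.1]{GV} is that of $zF(z)^{-1}\tau$. Conjugation by $z$ turns $U_n$ into $\bar G^{\sigma F}$ and this element into $\sigma^{-1}$. So the labelling of classes by forms respects centralizers and orthogonal sums.

Let $\cC$ be the space of finitely supported complex functions on isometry classes of forms, with the inner product $\sum_b\phi(b)\overline{\phi_1(b)}/|\Aut b|$. Let $\delta_b$ be $|\Aut b|$ times the indicator function of $b$. For either family of groups, one extension of each real-valued character, restricted to the coset, gives an orthonormal basis of $\cC$.

We use the notation of \cite{mac} for symmetric functions, and write $\Lambda(X)$ for the ring of symmetric functions in an alphabet $X$. Let $Q^\mu_\rho$ be the Green polynomials, and put $\tH_\mu(X;q)=\sum_\rho z_\rho^{-1}Q_\rho^\mu(q)p_\rho(X)$. If $\cC^{\un}$ is the space of functions on unipotent forms, we identify
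\begin{equation} \label{factor}
\cC=\cC^{\un}\otimes\bigotimes_{f\in\Phi}\Lambda(X_f),\qquad
\delta_b=\delta_{b_0}\prod_f\tH_{\mu(f)}\bigl(X_f;\epsilon(f)q^{d(f)}\bigr),
\end{equation}
where $b_0$ is the unipotent component of $b$. For $m\ge1$ and a sign $\epsilon$, let
\[
T_m^\epsilon=\{\alpha\in\bar\F_q^\times\mid\alpha^{q^m}=\alpha^\epsilon\},
\]
a cyclic group of order $q^m-\epsilon$. For $1\ne\alpha\in T_m^\epsilon$ in the orbit $f$, put $p_m^\epsilon(\alpha)=p_{m/d(f)}(X_f)$. The Green functions of $G_n$ and $U_n$ are $Q_\rho^\mu(q)$ and $Q_\rho^\mu(-q)$ \cite{green, HS, kawanaka}. Hence $p_\rho(X_f)$ is the Green function of type $\rho$ multiplied by the order of its torus. By the orthogonality of Green functions, multiplication by $p_m^\epsilon(\alpha)$ has adjoint
\begin{equation} \label{adjoint}
\frac{m}{d(f)}\,|T_m^\epsilon|\,\frac{\partial}{\partial p_m^\epsilon(\alpha)}.
\end{equation}

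Let $\cB$ be the set of complete flags in $\F_q^n$. Then $\bbC[\cB]=\bigoplus_{\lambda\vdash n}\chi_\lambda\otimes E_\lambda$, where the $\chi_\lambda$ are the unipotent representations, $\chi_{(n)}$ is trivial, and the $E_\lambda$ are the simple modules of the Hecke algebra. The operator $T_{w_0}\tau$ commutes with the Hecke algebra. Its square $T_{w_0}^2$ acts on $E_\lambda$ as $q^{a(\lambda)}$, where $a(\lambda)$ is $\binom n2$ plus the sum of the contents of $\lambda$. Letting $\tau$ act as $q^{-a(\lambda)/2}T_{w_0}\tau$ thus defines a real-valued extension $\tchi_\lambda$, and
\begin{equation} \label{hecke}
\Tr(hT_{w_0}\sigma,\bbC[\cB])=\sum_\lambda q^{a(\lambda)/2}\,\tchi_\lambda(\sigma)\Tr(h,E_\lambda)
\end{equation}
for $\sigma\in G_n\tau$ and $h$ in the Hecke algebra. Let $\cU\subset\cC$ be the span of the $\tchi_\lambda$, let $\pr$ be the orthogonal projection onto $\cU$, and put
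\[
Q_b=\pr\delta_b=\sum_\lambda\tchi_\lambda(b)\,\tchi_\lambda .
\]

The first lemma is an instance of Shintani descent, proved by the method of \cite{DM85, luszbook}.

\begin{lemma} \label{shintani}
Let $(F_1,F_2)$ be $(F,\tF)$, $(F^2,F)$ or $(F^2,\tF)$. Let $\tchi_\lambda$ and $\tpsi_\lambda$ be extensions of the unipotent characters of $\bar G^{F_1}$ and $\bar G^{F_2}$ with label $\lambda$ to the extensions of degree two defined by $F_2$ and $F_1$. There is a scalar $\zeta_\lambda$ of absolute value $1$ such that
\[
\tpsi_\lambda(g_1F_1)=\zeta_\lambda\tchi_\lambda(gF_2)\quad\text{whenever }g=z^{-1}F_2(z)\in\bar G^{F_1}\text{ and }g_1=zF_1(z)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $X_w$ be the Deligne--Lusztig variety for $F_2$. Its points fixed by $g_1F_1$ are the flags $zB$, where $B$ is $F_1$-fixed and in position $w$ to $gF_2B$. Let $C_w$ be the Kazhdan--Lusztig element $\sum_v P_{v,w}T_v$. By the trace formula, the alternating trace of $g_1F_1$ on the intersection cohomology of $\overline X_w$ is $\sum_\lambda\Tr(C_wF_2,E_\lambda)\tchi_\lambda(gF_2)$. It is also a linear combination of those $\tpsi_\mu(g_1F_1)$ for which $\psi_\mu$ occurs in this cohomology. By \cite[Theorem 3.8]{luszbook}, the graded multiplicity of $\psi_\mu$ is, up to signs, the trace of $C_wF_2$ on the generic module $E_\mu$. So $\psi_\mu$ occurs only if $C_wE_\mu\neq0$.

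Each two-sided cell of $S_n$ carries one simple module \cite{KL}. Hence, for the order on two-sided cells, the block of $E_\lambda$ lies in the span of those $C_w$ which annihilate every $E_\mu$ with $\mu\not\ge\lambda$. It follows that $\tchi_\lambda$ is a combination of the $\tpsi_\mu$ with $\mu\ge\lambda$. Both families are orthonormal, and a triangular unitary matrix is diagonal.
\end{proof}

When $F_1=F^2$ both characters are real-valued, so $\zeta_\lambda=\pm1$. The case $(F,\tF)$ shows that the extended unipotent characters of the groups $U_n$ also span $\cU$.

Now let $H$ be a product of general linear groups, with a Frobenius map again denoted $F$. Let $\sigma$ be an $F$-fixed element of an extension of $H$ of degree two, which permutes the factors of $H$ without fixed points. Let $H_0$ be the product of half of the factors: we take one from each pair of $F$-orbits exchanged by $\sigma$, and $d$ consecutive factors from each $\sigma$-stable $F$-orbit of length $2d$. Give $H_0$ the Frobenius map which equals $F$ on the factors that $F$ keeps inside $H_0$, and $\sigma F$ on the others. The next lemma is a characteristic two counterpart of results in \cite[Section 8]{DM15}.

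\begin{lemma} \label{lefschetz}
Let $X$ be the Deligne--Lusztig variety of $H$ attached to a $\sigma$-fixed element $w$ of the Weyl group, and let $X_0$ be that of $H_0$ attached to the projection of $w$. The Lefschetz number of $\sigma$ on $X$ equals that of $u=\sigma^2$ on $X_0$.
\end{lemma}

\begin{proof}
By the K\"unneth formula we need only treat a $\sigma$-stable $F$-orbit $H_1,\ldots,H_{2d}$. Put $F_0=\sigma F^d$, which preserves $H_1$. Let $j>0$ be a multiple of the order of $u$, and put $F_1=\sigma F^{2dj}$. Then $F_1^2=uF_0^{4j}$ and $F^dF_1=F_0^{2j+1}$. An $F_1$-fixed point of $X$ is determined by its first $d$ coordinates, which we transport to $H_1$ by powers of $F$. If $\cB_1$ is the set of $F_1^2$-fixed flags for $H_1$, we obtain
\[
|X^{F_1}|=\Tr(hF_0^{2j+1},\mathbb Q[\cB_1]),\qquad |X_0^{F_1^2}|=\Tr(hF_0,\mathbb Q[\cB_1]),
\]
with the same product $h$ of $d$ standard basis elements of the Hecke algebra.

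The parameter of this algebra is a square. So on each isotypic component $F_0=A\otimes B$, with $A$ and $B$ rational, where $B$ acts on the Hecke module and $B^2=1$. The order of $A$ divides $4j^2$, which is prime to $2j+1$. Thus $\Tr A^{2j+1}=\Tr A$, and the two counts agree. They are exponential sums in $j$, and their values at $j=0$ are the two Lefschetz numbers.
\end{proof}

For either Frobenius map of $\bar G$, consider a rational Levi subgroup $\GL(n_0)\times\bar T$ of a parabolic subgroup, both normalized by a rational element $\sigma$ of the outer coset. Here $\bar T$ is a torus whose coordinate lines are exchanged in pairs by $\sigma$. The group of rational points of $\bar T^\sigma$ is a product $T=\prod_iT_{m_i}^{\epsilon_i}$, and any such product can occur. The parabolic subgroup is given by an ordering of the coordinate lines, which we keep fixed as $n_0$ varies. Squaring identifies the rational classes in the outer coset of $\bar T$ with the elements of $T$. Lusztig induction on cosets \cite[Section 2]{DM94} therefore gives an operator $R_T(\theta)$ on $\cC$ for each function $\theta$ on $T$.

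\begin{proposition} \label{charformula}
There are operators $\rho_T$, acting only on the factor $\cC^{\un}$ of {\rm(\ref{factor})}, such that
\[
R_T(\theta)=\frac1{|T|}\sum_{\alpha\in T}\theta(\alpha)\,\rho_{T(\alpha)}\prod_{\alpha_i\ne1}p_{m_i}^{\epsilon_i}(\alpha_i).
\]
Here $T(\alpha)$ is the product of the factors for which $\alpha_i=1$, and the operator attached to an empty product is the identity.
\end{proposition}

\begin{proof}
Write an element of the coset of the Levi subgroup as a commuting product $x\sigma$, with $x$ of odd order and $\sigma$ a $2$-element. The character formula \cite[Proposition 2.6]{DM94} says that the induction of $\delta_{x\sigma}$ is obtained by inducing $\delta_\sigma$ inside the centralizer of $x$, and then applying $\delta_{\sigma_1}\mapsto\delta_{x\sigma_1}$. The centralizer of $x$ in $\bar G$ is $\GL(\ker(x-1))\times H$, with $H$ as in Lemma \ref{lefschetz}, and the induction factors accordingly. The first factor defines $\rho_{T(\alpha)}$.

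By Lemma \ref{lefschetz}, the Green functions of the coset of $H$ are the usual Green functions of $H_0$, evaluated on squares. So induction from a maximal torus of $H$ gives the corresponding product of power sums. The same holds in the Levi subgroup of $H$, where these products span the functions supported on $2$-elements. By transitivity of induction \cite[Proposition 2.3]{DM94}, the second factor is multiplication by the stated power sums.
\end{proof}

We shall use two facts from \cite[Section 11]{BR}. Each cohomology group of a Lusztig induction variety respects Lusztig series. Also, if the dual Levi subgroup contains the centralizer of the semisimple label, then an irreducible representation in that series is sent to an irreducible representation, concentrated in one degree. By the first fact, $R_T(1)$ commutes with $\pr$, and $\pr R_T(\theta)=0$ for each non-trivial linear character $\theta$.

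Until Section \ref{values} we work with the groups $G_n$. Let $P_m^\epsilon$ be the restriction of $R_{T_m^\epsilon}(1)$ to $\cU$. For $\epsilon=1$ we choose the parabolic subgroup inside a rational one with Levi factor $G_m\times G_{n_0}\times G_m$. Proposition \ref{charformula} shows that
\begin{equation} \label{fourier}
\sum_{\theta\in\Irr T_m^\epsilon}\overline{\theta(\alpha)}R_{T_m^\epsilon}(\theta)=
\begin{cases}p_m^\epsilon(\alpha)&\text{if }\alpha\ne1,\\ \rho_{T_m^\epsilon}&\text{if }\alpha=1,\end{cases}
\end{equation}
and consequently
\begin{equation} \label{intertwine}
\pr\circ\, p_m^\epsilon(\alpha)=P_m^\epsilon\circ\pr\quad(\alpha\neq1),\qquad \pr\circ\,\rho_{T_m^\epsilon}=P_m^\epsilon\circ\pr.
\end{equation}

\section{Branching and orthogonality for unipotent characters} \label{unipotent}

\noindent Represent a partition $\lambda$ by beads at the integers $\lambda_i-i$, $i\ge1$. Let $(j\to j_1)$ be the operator on $\cU$ which moves a bead from $j$ to the empty position $j_1$, with a factor $-1$ for each bead passed, and which is zero if the move is impossible. Put
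\[
D_m^+=\sum_{j\text{ odd}}q^{j/2}(j\to j+2m-1),\qquad D_m^-=\sum_{j\text{ even}}q^{j/2}(j\to j+2m-1).
\]
Thus $D=D_0^++D_0^-$ removes a box of content $j$ with weight $q^{j/2}$.

\begin{lemma} \label{branching}
{\rm(i)} If $b$ has dimension $n$, then $\sum_WQ_{b|W}=q^{(n-1)/2}DQ_b$, where $W$ runs over the non-degenerate hyperplanes.

\noindent{\rm(ii)} $P_m^+=\sum_j(j\to j+2m)$.
\end{lemma}

\begin{proof}
(i): The element $\sigma$ corresponding to $b$ sends a flag to its orthogonal flag. Apply (\ref{hecke}) with $h$ in the Hecke algebra of $S_{n-1}$. The left side is a weighted count of pairs of flags $(V_i)$, $(V_i')$ with a common hyperplane $W$, such that $b$ pairs $V_i$ perfectly with $V_i'$ for all $i$. It is therefore the sum, over non-degenerate $W$, of the same trace for $b|_W$. Compare the coefficients of $\Tr(h,E_\mu)$ using the branching rule, noting that $a(\lambda)-a(\mu)=n-1+j$ when $\lambda/\mu$ is a box of content $j$.

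(ii): Let $L=G_m\times G_{n}\times G_m$. For $h$ in the Hecke algebra of $L$, the function $\sigma\mapsto\Tr(h\sigma,\bbC[\cB])$ is Harish-Chandra induced from the corresponding function for $L$. Consider the extension of $\chi_\kappa\otimes\chi_\mu\otimes\chi_\kappa$ given by $\tchi_\mu$ and the exchange of the outer factors. By (\ref{hecke}), the coefficient of $\tchi_\lambda$ in its induction is the coefficient of the twisted character of $E_\kappa\otimes E_\mu\otimes E_\kappa$ in that of $E_\lambda$. Here the graph automorphism acts on $E_\lambda$ as $q^{a(\lambda)/2}T_{w_0}^{-1}$.

By Tits' deformation theorem this integer may be computed at $\sqrt q=1$, where that operator becomes $w_0$. The cycle type of an element of $(S_m\times S_n\times S_m)w_0$ on the outer $2m$ points is twice a partition $\rho$ of $m$. So the coefficient is
\[
\sum_\rho z_\rho^{-1}\langle s_\kappa,p_\rho\rangle\langle s_\lambda,p_{2\rho}s_\mu\rangle .
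\]
The Coxeter torus of $G_m$ gives the virtual character $\sum_\kappa\langle s_\kappa,p_m\rangle\chi_\kappa$. Hence $P_m^+$ has the matrix of multiplication by $p_{2m}$ on Schur functions, as claimed.
\end{proof}

There are a unique integer $c$, the \emph{charge}, and unique partitions $\lambda^0$, $\lambda^1$ such that the beads of $\lambda$ lie at $2(\lambda^0_i-i+c)$ and $2(\lambda^1_i-i-c)+1$. The pair $(\lambda^0,\lambda^1)$ is the $2$-quotient of $\lambda$, and the $2$-core has size $N(c)=2c^2-c$. In particular $c\equiv|\lambda|\pmod 2$. Among the first $8M$ beads, with $M$ large, let $\iota(\lambda)$ be the number of pairs in which an odd bead exceeds an even one. With formal symbols $[c]$, we identify
\begin{equation} \label{fock}
\cU=\bigoplus_{c\in\bbZ}\Lambda(X)\otimes\Lambda(Y)\,[c],\qquad
\tchi_\lambda=(-1)^{\iota(\lambda)+c(c-1)/2}\,s_{\lambda^0}(X)s_{\lambda^1}(Y)[c].
\end{equation}
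The trivial characters are $h_m(Y)[0]$ and $h_m(X)[1]$. Multiplication by $p_m(X)$ or $p_m(Y)$ is the sum of $(j\to j+2m)$ over even or odd $j$, respectively. It follows that $P_m^+=p_m(X)+p_m(Y)$, and that
\begin{equation} \label{commutators}
[D_0^\pm,P_m^+]=(q^m-1)D_m^\pm,\qquad [D_0^\pm,\,p_m(Y)-p_m(X)]=\pm(q^m+1)D_m^\pm.
\end{equation}

We use plethystic notation, in which $q$ and $Z$ count as variables, and we write $\Exp[X]=\sum_jh_j(X)$. The operator $D_m^+$ removes an odd bead and inserts an even one, and $D_m^-$ does the reverse. Insertion and removal of a bead are given by the Bernstein operators and their adjoints \cite[I.5, Example 29]{mac}. Hence
\begin{equation} \label{bosons}
\begin{aligned}
\sum_m(qZ)^mD_m^+(\phi[c])&=q^{c+1/2}Z^{2c+1}\Exp[Z(qX-Y)]\,\phi\bigl[X-\tfrac1{qZ},Y+\tfrac1Z\bigr]\,[c+1],\\
\sum_m(qZ)^mD_m^-(\phi[c])&=q^{1-c}Z^{2-2c}\Exp[Z(qY-X)]\,\phi\bigl[X+\tfrac1{Z},Y-\tfrac1{qZ}\bigr]\,[c-1].
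\end{aligned}
\end{equation}
No sign appears, because $(-1)^{\iota(\lambda)}$ accounts for listing the even beads first, and $(-1)^{c(c-1)/2}$ absorbs the sign $(-1)^c$ of passing all of them.

\begin{lemma} \label{minus}
On the summand of charge $c$ we have $P_m^-=\kappa_{m,c}(p_m(Y)-p_m(X))$, where $\kappa_{m,c}=\pm1$ and $\kappa_{m,0}=1$.
\end{lemma}

\begin{proof}
Let $T=T_m^-$, and let $\theta\ne1$ be a linear character of $T$. Then
\[
R_T(1)-R_T(\theta)=|T|^{-1}\sum_{\alpha\ne1}(1-\theta(\alpha))p_m^-(\alpha).
\]
By (\ref{adjoint}), the commutator of $R_T(1)^*$ with this operator is $2m$, and that of $R_{T_l^+}(1)^*$ with it is $0$. Applying $\pr$ removes the terms containing $R_T(\theta)$, and leaves
\[
[(P_m^-)^*,P_m^-]=2m,\qquad [(P_l^+)^*,P_m^-]=0 .
\]

The coefficient of $\tchi_\lambda$ in $P_m^-\tchi_\mu$ is the trace of an involution on a virtual multiplicity space. The virtual dimension of this space is the multiplicity for ordinary Lusztig induction from $G_{|\mu|}\times\F_{q^{2m}}^\times$, namely $\langle s_\lambda,p_{2m}s_\mu\rangle$. So the matrix of $P_m^-$ is integral, and it is congruent modulo $2$ to that of $P_m^+$, whose entries are $0$ and $\pm1$. Both operators satisfy $\|P\tchi_\mu\|^2=2m+\|P^*\tchi_\mu\|^2$. By induction on $|\mu|$, their entries have the same absolute values. In particular, $P_m^-$ preserves the charge, and each of its terms enlarges just one of $\lambda^0$ and $\lambda^1$.

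An element of $\Lambda(X)\otimes\Lambda(Y)$ which is killed by all $(P_l^+)^*$ has the form $\phi[Y-X]$. It is zero if it vanishes at $X=0$ or at $Y=0$. Now $P_m^-[c]$ is such an element, and it lies in $\Lambda(X)+\Lambda(Y)$. So here $\phi$ is primitive, and $\phi=\kappa_{m,c}p_m$ with $\kappa_{m,c}=\pm1$. Next apply $P_m^--\kappa_{m,c}(p_m(Y)-p_m(X))$ to $s_{\lambda^0}(X)s_{\lambda^1}(Y)[c]$. By induction on the degree, the result is killed by all $(P_l^+)^*$. It vanishes at $X=0$ if $\lambda^0\ne\emptyset$, and at $Y=0$ if $\lambda^1\neq\emptyset$, so it is zero.

Finally, (\ref{intertwine}) with $\alpha$ a generator of $T$ shows that $P_m^-[0]=Q_b$ for some form $b$. The trivial character has coefficient $1$ in $Q_b$, so $\kappa_{m,0}=1$.
\end{proof}

Define $\Omega(\phi[c])=\phi[qX-Y,qY-X][c]$. This substitution multiplies $p_m(Y)+\epsilon p_m(X)$ by $|T_m^\epsilon|$, so $\Omega$ is positive definite.

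\begin{lemma} \label{orthogonality}
As $b$ runs over the unipotent forms, the $Q_b$ form a basis of $\cU$, and $\langle\Omega Q_b,Q_{b_1}\rangle=0$ for $b\not\cong b_1$. Each function $[c]$ is supported on unipotent forms.
\end{lemma}

\begin{proof}
The number of classes in $G_n\tau$ equals the number of real-valued characters of $G_n$, and hence the number of real classes of $G_n$. A real class is given by one partition for the eigenvalue $1$ and one for each $f\in\Phi$. Comparison with (\ref{factor}) shows that the unipotent forms of dimension $n$ are as numerous as the partitions of $n$.

Summing over all forms, and using the Cauchy identity, we have
\[
\sum_b\frac{Q_b\otimes Q_b}{|\Aut b|}=\sum_\lambda\tchi_\lambda\otimes\tchi_\lambda
=\exp\Bigl(\sum_{m,\epsilon}\frac{P_m^\epsilon\otimes P_m^\epsilon}{2m}\Bigr)\sum_c[c]\otimes[c].
\]
By (\ref{factor}), (\ref{adjoint}) and (\ref{intertwine}), the left side is obtained from the sum over unipotent forms by applying
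\[
\exp\Bigl(\sum_{m,\epsilon}\frac{|T_m^\epsilon|-1}{2m|T_m^\epsilon|}\,P_m^\epsilon\otimes P_m^\epsilon\Bigr).
\]
So the sum over unipotent forms is $\exp\bigl(\sum P_m^\epsilon\otimes P_m^\epsilon/(2m|T_m^\epsilon|)\bigr)\sum_c[c]\otimes[c]$, which is the kernel of $\Omega^{-1}$. Together with the count, this proves the first statement. It also shows that the restriction of $[c]$ to unipotent forms has norm $1$, which proves the second.
\end{proof}

\section{Surgery as a vertex operator} \label{vertex}

\noindent Let $k$ be an odd integer and $\omega$ a sign, and choose a bar-invariant $a$ of pole order $k$ with $\eta(a)=\omega$. For a unipotent form $b$ with module $M$, put
\[
A_{k,\omega}Q_b=\sum_{v\in M,\ \ell(v,v)=a}Q_{M(v,a)},
\]
the surgery being performed over $O$. Multiplying $a$ by the norm of a unit only rescales $v$, so the choice of $a$ is immaterial. By Lemma \ref{orthogonality} this defines an operator on $\cU$, which lowers the dimension $n$ by $k$. Write
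\[
A_{k,\omega}=A_k^0+\omega A_k^1,\qquad A^e(Z)=\sum_{j\in\bbZ}A^e_{1-2j}Z^j\quad(e=0,1).
\]
For an element $\phi[c]$ of $\cU$ belonging to dimension $n$, define
\begin{align*}
V^+(Z)(\phi[c])&=q^{n/2+c}Z^{2c+1}\Exp[ZX]\,\phi\bigl[X-\tfrac1{qZ},Y+\tfrac1Z\bigr]\,[c+1],\\
V^-(Z)(\phi[c])&=q^{(n+1)/2-c}Z^{2-2c}\Exp[ZY]\,\phi\bigl[X+\tfrac1{Z},Y-\tfrac1{qZ}\bigr]\,[c-1].
\end{align*}

\begin{proposition} \label{surgery}
On the summand of charge $c$, the operator $A^e(Z)$ equals $V^+(Z)$ if $c+e$ is even, and $V^-(Z)$ if $c+e$ is odd. Moreover $\kappa_{m,c}=(-1)^c$.
\end{proposition}

\begin{proof}
We compare the two descriptions of the sum over hyperplanes. Let $b$ be unipotent of dimension $n$. In Lemma \ref{hyperplanes} we have $a=y^{-k}\prod f^{j(f)}$, with $j(f)\ge0$ and $k=1+2\sum d(f)j(f)$. The surgery is cyclic of length $j(f)$ at $f$, and $\tH_{(j)}=h_j$. Under (\ref{intertwine}), the product $\prod_f\sum_j\epsilon(f)^{ej}Z^{d(f)j}h_j(X_f)$ becomes
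\[
\Gamma^e(Z)=\exp\sum_{m\geq1}\frac{Z^m}m\Bigl(\bigl(\tfrac{q^m}2-1\bigr)P_m^++(-1)^e\tfrac{q^m}2P_m^-\Bigr).
\]
Write $\Gamma^e(Z)A^e(Z)=\sum_jB^e_jZ^j$. Since $\eta(f)=\epsilon(f)$, Lemmas \ref{hyperplanes} and \ref{branching} give
\[
q^{(n-1)/2}DQ_b=(B_0^0+B_0^1)Q_b.
\]

Now add to $b$ a component of type $(1)$ at an orbit $f$ with $d(f)=m$ and $\epsilon(f)=\epsilon$. The exponent $j=j(f)$ may then be $-1$ as well. We list the choices for the component $v_f$ of $v$, using (\ref{border}). If $j=-1$, there are $q^m-\epsilon$ choices, and each gives the zero module at $f$. If $j\ge0$, then $v_f$ is isotropic. The choice $v_f=0$ gives Jordan blocks of sizes $j$ and $1$. If $\epsilon=1$, there are $2(q^m-1)$ further choices, each giving the type $(j+1)$. Since $\tH_{(j,1)}(X;q)=qh_jh_1+(1-q)h_{j+1}$, the total contribution at $f$ is, for every $j\ge-1$,
\[
\epsilon q^mh_jh_1+(q^m-\epsilon)h_{j+1}.
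\]
Thus $\Gamma^e(Z)$ is multiplied by $\epsilon q^mP_m^\epsilon+(q^m-\epsilon)\epsilon^eZ^{-m}$. Combining the two hyperplane identities, we find that in dimension $n$
\begin{equation} \label{global}
q^{(n-1)/2+m}\,(DP_m^\epsilon-\epsilon P_m^\epsilon D)=(q^m-\epsilon)(B_m^0+\epsilon B_m^1).
\end{equation}
A suitable $f$ exists for all $m\ge1$ if $\epsilon=-1$, and for all $m\ge3$ if $\epsilon=1$.

To separate $A^0$ from $A^1$ we need a growth estimate. For fixed $b$ and $j\to\infty$, a form $b_1$ occurring in $A_{1-2j,\omega}Q_b$ is the sum of a cyclic module of length $2j+O(1)$ and a module of bounded length. Up to boundedly many choices, an isometry of $b_1$ is determined by its diagonal entry $\xi$ on the cyclic summand, and $\xi\bar\xi\equiv1$ modulo $(1+t)^{2j-O(1)}$. As the norms have index $2$ among the bar-invariant units, there are $O(q^j)$ such $\xi$. Since $\|Q_{b_1}\|^2\le|\Aut b_1|$, the coefficient of $Z^j$ in $A^e(Z)Q_b$ has norm $O(q^{j/2})$. The same bound clearly holds for $V^\pm(Z)Q_b$.

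Fix a charge $c$. Let $u^0,u^1,u^+,u^-$ be the components of charge $c$ of $A^0(Z)Q_b$, $A^1(Z)Q_b$, $V^+(Z)Q_b$, $V^-(Z)Q_b$, and put
\[
\Gamma^+=\Exp[Z(qX-X-Y)],\qquad \Gamma^-=\Exp[Z(qY-X-Y)].
\]
By (\ref{commutators}), (\ref{bosons}) and the case $\epsilon=1$ of (\ref{global}), the series
\begin{equation} \label{laurent}
\Gamma^0u^0+\Gamma^1u^1-\Gamma^+u^+-\Gamma^-u^-
\end{equation}
is a Laurent polynomial in $Z$. Choose, independently of $b$, an infinite set of $m$ on which $\kappa_{m,c}$ has a constant value $\kappa_c$. Let $e$ satisfy $(-1)^e=-\kappa_c$. Apply the derivation $(qZ)^{-m}m\,\partial/\partial p_m(X)$ to (\ref{laurent}), and let $m\to\infty$ in the chosen set.

The derivation eventually kills a Laurent polynomial. By the growth estimate, its value on each of the four series $u$ tends to $0$ coefficient by coefficient. It multiplies $\Gamma^e$ and $\Gamma^+$ by $1-q^{-m}$, and it multiplies $\Gamma^{1-e}$ and $\Gamma^-$ by $-q^{-m}$. Arguing in the same way with $Y$, we obtain in the limit
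\begin{equation} \label{separated}
\Gamma^eu^e=\Gamma^+u^+,\qquad\Gamma^{1-e}u^{1-e}=\Gamma^-u^- .
\end{equation}

It remains to find the signs. Put $p=p_m(Y)-p_m(X)$, with $m\geq 1$ arbitrary, and take the component of (\ref{global}), for $\epsilon=-1$, which goes from charge $c-1$ to charge $c$. By (\ref{separated}) and (\ref{commutators}), it reads
\[
\kappa_{m,c-1}D_0^+p+\kappa_{m,c}\,pD_0^+=-\kappa_c(q^m+1)D_m^+=-\kappa_c(D_0^+p-pD_0^+).
\]
The operators $D_0^+p$ and $pD_0^+$ are linearly independent on this summand, because their difference is non-zero and moves one bead, while $pD_0^+$ has terms which move two. Hence $\kappa_{m,c}=\kappa_c=-\kappa_{m,c-1}$, and so $\kappa_{m,c}=(-1)^c$. Now $\Gamma^e=\Gamma^+$ and $\Gamma^{1-e}=\Gamma^-$ in (\ref{separated}), with $e\equiv c-1 \pmod 2$. Cancelling these factors completes the proof.
\end{proof}

\section{Symbols and raising operators} \label{symbols}

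\noindent Let $k=(k_1,\ldots,k_r)$ be any sequence of odd integers, and let $e\in\{0,1\}^r$. Give position $i$ the \emph{colour} $X$ if $r-i+e_i$ is even, and $Y$ otherwise. Let $a_i$ be the number of later positions of the same colour, and put
\[
z_i=\frac{k_i-1}2+2(r-i),\qquad
\gamma_i=\begin{cases}z_i-4a_i&\text{in colour }X,\\ z_i-4a_i-1&\text{in colour }Y.\end{cases}
\]
Among the positions after $i$, let $c_i$ be the number of colour $X$ minus the number of colour $Y$, and put $c(e)=c_0$. Then
\begin{equation} \label{degrees}
k_i=2\gamma_i+N(c_{i-1})-N(c_i).
\end{equation}
For any $\gamma\in\bbZ^r$, let $s_\gamma$ be $[c(e)]$ times the product of the Jacobi--Trudi determinants, in $X$ and in $Y$, of the two coloured subsequences of $\gamma$.

Now let $k$ be admissible. Let $\cE(k)$ be the set of those $e$ which are constant on each free interval and zero elsewhere. For $e\in\cE(k)$ write $s_{k,e}=s_\gamma$, with $\gamma$ as above, and let $\omega^e$ be the product of the $\omega_I$ over the intervals on which $e=1$. Put $d(k)=\sum(i-1)\gamma_i$, computed for $e=0$. None of these changes when $(-1,1)$ is appended to $k$. We order sequences of equal length and sum by dominance, that is, by their partial sums.

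\begin{lemma} \label{bijection}
The $s_{k,e}$, with $k$ admissible, $|k|=n$ and $e\in\cE(k)$, are the basis elements $s_{\lambda^0}(X)s_{\lambda^1}(Y)[c]$ belonging to the partitions of $n$, each taken once.
\end{lemma}

\begin{proof}
Choose $r_0$ and $r_1$ large, with $r_0-r_1=c$. The \emph{symbol} of a basis element has the two rows $\lambda^0_i+4(r_0-i)$, $i\le r_0$, and $\lambda^1_i+4(r_1-i)+1$, $i\le r_1$. Merging the rows gives a sequence with $z_i\ge z_{i+1}$ and $z_i\ge z_{i+2}+4$, which ends in $(1,0)$. In terms of $k$, this says that $k_{i+1}\le k_i+4$ and $k_{i+2}\le k_i$, and that $k$ ends in $(-1,1)$. These conditions are equivalent to admissibility, the planes being the ascents of $k$.

The cuts are the places where $z_i-z_{i+1}\ge4$. So the rows must alternate within each interval, and may be chosen independently in different intervals. The choice is forced in the last interval, and it has no effect in an odd plane, where $z_i=z_{i+1}$. The remaining choices are indexed by $\cE(k)$, and (\ref{degrees}) gives $|\lambda|=|k|$.
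\end{proof}

Let $R_{ij}$ add $1$ to $\gamma_i$ and subtract $1$ from $\gamma_j$. With an indeterminate $w$, define
\begin{equation} \label{raising}
K_{k,e}(w)=\prod_{(i,j)}\frac1{1-wR_{ij}}\ \prod_{\text{odd planes }\{i,i+1\}}\Bigl(\sum_{m\in\bbZ}w^{|m|}R_{i,i+1}^m\Bigr)\,s_\gamma .
\end{equation}
The first product is over the pairs $i<j$ of different colours which do not form an odd plane. As usual, the operators are expanded first and then applied to the subscript. The sum is finite. Indeed, a non-zero term has bounded subscript, and its partial sums at the places outside odd planes bound the exponents in the first product, and then those in the second. Appending $(-1,1)$ has no effect, because a Jacobi--Trudi determinant with negative last index vanishes.

Write $\phi^\sharp=\phi[X-wY,Y-wX]$.

\begin{proposition} \label{triangular}
{\rm(a)} $K_{k,e}-s_{k,e}$ is a combination of the $s_{l,e'}$ with $l>k$.

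\noindent{\rm(b)} $K_{k,e}^\sharp$ is a combination of the $s_{l,e'}$ with $l\le k$.

\noindent{\rm(c)} The coefficient of the trivial character in $K_{k,e}$ is $w^{d(k)}$ if $e=0$, and is $0$ otherwise.
\end{proposition}

\begin{proof}
(a): In a given term of (\ref{raising}), exchange the two positions of each odd plane for which $m<0$. This does not change $z$, and the term is now obtained by raising operators alone. Straightening a Jacobi--Trudi determinant can only increase partial sums, and so can sorting the entries of a symbol.

(b): Define $J^X(u)\phi=\Exp[uX]\,\phi[X-1/u,Y+w/u]$, and define $J^Y(u)$ symmetrically. Form the product $J(u_1)\cdots J(u_r)\cdot1$, each factor having the colour of its position, and multiply it by $(1-w^2)/(1-wu_i/u_{i+1})$ for each odd plane $\{i,i+1\}$. Apart from the factor $[c(e)]$, the function $K_{k,e}$ is the coefficient of $u^\gamma$ in the result. Also
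\[
(J^X(u)\phi)^\sharp=\Exp[u(X-wY)]\,\phi^\sharp[X-1/u,Y].
\]

Lengthen $k$ by many pairs $(-1,1)$, take one variable $\xi_i$ for each position, and specialize $X$ and $Y$ to the variables of their colours. By partial fractions, the coefficient of $u^m$ in the last display is
\[
\sum_{\xi_i\in X}\xi_i^m\,\frac{\prod_{\xi_j\in Y}(1-w\xi_j/\xi_i)}{\prod_{\xi_j\in X,\,j\ne i}(1-\xi_j/\xi_i)}\ \phi^\sharp[X-\xi_i,Y],
\]
up to a residue at infinity which is divisible by $w^{m+|X|}$. We iterate this over the original positions and apply Weyl's character formula. For an odd plane, the inserted denominator cancels the factor $1-w\xi_{i+1}/\xi_i$. Thus, modulo an arbitrarily high power of $w$, the function $K_{k,e}^\sharp$ is a combination of Weyl characters with weights $\gamma'=\prod R_{ij}^{-1}\gamma$. Each such product runs over a set of distinct pairs $(i,j)$ of different colours with $z_i>z_j$. It suffices to prove that, after straightening, the $m$ largest entries of the symbol of $\gamma'$ have sum at most $z_1+\cdots+z_m$.

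Straightening sorts the numbers $\gamma_i'+a_i$ within each colour. The $m$ largest entries occupy a set $I_0$ of positions which is an initial segment in each colour, and they come from a set $I$ with the same number of positions of each colour. Let $\inv(I)$ count the pairs of different colours with $i\notin I$, $j\in I$ and $z_i\ge z_j$, where an equality counts $\frac12$. The sum in question is at most
\begin{equation} \label{bound}
\sum_{I}(\gamma_i+a_i)+\inv(I)+\sum_{I_0}(z_i-\gamma_i-a_i).
\end{equation}

Let $n_i$ be half the number of entries of the other colour above $z_i$, minus half the number below it. Then $\inv(I)-\sum_In_i$ is half the number of pairs of different colours separated by $I$, so it is the same for $I$ and $I_0$. Between consecutive entries of one colour which differ by $g\ge4$, the number $\gamma_i+a_i$ falls by $g-3$, while $n_i$ rises by at most $\lceil g/4\rceil\le g-3$. So $\gamma_i+a_i+n_i$ decreases weakly in each colour, and (\ref{bound}) is at most $\sum_{I_0}z_i+\inv(I_0)$.

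In the pairs counted by $\inv(I_0)$, the position $i$ always has the same colour. Let $z'_1>z'_2>\cdots$ be the entries of that colour outside $I_0$, and let $z''_1<z''_2<\cdots$ be those of the other colour inside $I_0$. Put $g_h=z'_h-z''_h$. The pairs $(z'_i,z''_j)$ with $\min(i,j)=h$ contribute $0$ if $g_h<0$, and at most $1+2\lfloor g_h/4\rfloor\le g_h$ if $g_h>0$. They contribute $\frac12$ if $g_h=0$, which happens at most once. Exchanging $z''_h$ for $z'_h$ whenever $g_h>0$ gives another set of $m$ entries, so
\[
\sum_{I_0}z_i+\inv(I_0)\le z_1+\cdots+z_m+\tfrac12 .
\]
As the sum in question is an integer, (b) follows.

(c): We may assume that $c(e)=c(0)$, which is $0$ or $1$. Let ${\rm ev}_X(\xi)$ denote evaluation at $X=\xi$, $Y=0$, and define ${\rm ev}_Y(\xi)$ symmetrically. The required coefficient is obtained by applying ${\rm ev}_X(1)$ if $r$ is odd, and ${\rm ev}_Y(1)$ if $r$ is even. The coefficients $J_m$ of $u^m$ in $J(u)$ satisfy
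\[
{\rm ev}_X(\xi)J_m^X=\xi^m{\rm ev}_Y(w\xi)\quad(m\ge0),\qquad {\rm ev}_X(\xi)J_m^Y=0\quad(m>0),
\]
and the same holds with the colours exchanged. We apply these rules from the left. When we reach an odd plane $\{i,i+1\}$, the evaluation removes the factor $\Exp$ of $J(u_{i+1})$. Since $\gamma_{i+1}\ge0$, the terms with $m<0$ in (\ref{raising}) then contribute nothing, so the plane behaves like any other pair of positions.

For $e=0$ we obtain $\prod_i w^{(i-1)\gamma_i}$. Otherwise, let $i$ be least with $e_i=1$. Then $(c_{i-1},c_i)$ is $(0,-1)$ or $(1,2)$. Since $k_i\ge-1$, equation (\ref{degrees}) gives $\gamma_i>0$, and the second rule gives $0$.
\end{proof}

\section{Character values} \label{values}

\noindent Put $\nu(c)=\lfloor N(c)/2\rfloor$. We first evaluate the unipotent characters on unipotent forms.

\begin{theorem} \label{unipotentvalues}
Let $q$ be even. The forms $b(k,\omega)$ with $|k|=n$ are a set of representatives for the unipotent forms of dimension $n$. Under the identification {\rm(\ref{fock})},
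\[
\sum_{\lambda\vdash n}\tchi_\lambda\bigl(b(k,\omega)\bigr)\,\tchi_\lambda
=q^{d(k)}\sum_{e\in\cE(k)}\omega^e\,(\sqrt q)^{\nu(c(e))}\,K_{k,e}(q^{-1}).
\]
\end{theorem}

\begin{proof}
Put $b=b(k,\omega)$ and $w=q^{-1}$, and fix a large length $r\equiv n\pmod2$. For a sequence $l$ of $r$ odd integers with sum $n$, and $e\in\{0,1\}^r$, consider the number
\[
\mathcal Z(l,e)=A_{l_r}^{e_r}\cdots A_{l_1}^{e_1}Q_b .
\]
We compute it in two ways.

Let $S_0$ be the Gram matrix of the generators of $b$. By (\ref{border}), a chain of surgeries with coefficients $a^{(1)},\ldots,a^{(r)}$ borders the presentation $S_0^{-1}$ by an integral matrix $sV$ and a hermitian corner $C$. The leading minors of $C+V^*S_0V$ are then the products $a^{(1)}\cdots a^{(i)}$. Conversely, every such matrix with non-zero leading minors comes from a chain. Now $2^r\mathcal Z(l,e)$ counts the chains with pole orders $l_i$, with weight $\prod\eta(a^{(i)})^{e_i}$. So Lemma \ref{minors} gives
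\begin{equation} \label{formside}
\mathcal Z(l,e)=0\text{ unless }l\le k,\qquad \mathcal Z(k,e)=\omega^e\mathcal Z(k,0)\ne0\text{ for }e\in\cE(k).
\end{equation}

On the other hand, apply Proposition \ref{surgery} with $Z=1/\xi_i$ at step $i$. Only the component of $Q_b$ of charge $c(e)$ contributes. Step $i$ goes from charge $c_{i-1}$ to charge $c_i$, and it adds $\xi_i$ to the alphabet named by the colour of $i$. If it starts in dimension $n_{i-1}$, its power of $q$ has exponent $n_{i-1}/2+(N(c_i)-N(c_{i-1})-1)/4$. Hence, up to a positive factor depending only on $l$, the number $\mathcal Z(l,e)$ is $q^{-N(c(e))/4}$ times the coefficient of $\xi^\gamma[c(e)]$ in
\[
Q_b^\sharp(\xi)\prod_{\substack{i<j\\ \text{same colour}}}(1-w\xi_j/\xi_i)\prod_{\substack{i<j\\ \text{different colours}}}(1-\xi_j/\xi_i)^{-1}.
\]
Here $\gamma$ is attached to $(l,e)$, by (\ref{degrees}).

The monomials of a Schur function are dominated by the leading one, and the two products only lower exponents in the dominance order. So a term $s_{l',e'}$ of $Q_b^\sharp$ can contribute only if $l'\ge l$. If $l'=l$ and $e\in\cE(l)$, it contributes exactly when $e'=e$, and then with coefficient $1$. Taking $l$ maximal among the sequences which occur in $Q_b^\sharp$, we see from (\ref{formside}) that they all satisfy $l\le k$. Taking $l=k$ then gives the leading coefficients. Since $\Omega\phi=q^{(n-N(c))/2}\phi^\sharp$ in charge $c$, we conclude that
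\begin{equation} \label{lower}
\Omega Q_{b(k,\omega)}\in\bbC^\times\sum_{e\in\cE(k)}\omega^eq^{-N(c(e))/4}s_{k,e}+{\rm span}\{s_{l,e'}\mid l<k\}.
\end{equation}

These vectors are linearly independent. So the forms $b(k,\omega)$ are pairwise non-isometric, and by Lemmas \ref{orthogonality} and \ref{bijection} there are no other unipotent forms. By (\ref{lower}) and Lemma \ref{orthogonality}, the vector $Q_b$ is orthogonal to every $s_{l,e'}$ with $l\not\ge k$. It is also orthogonal to $\Omega Q_{b(k,\omega')}$ for all $\omega'\ne\omega$, so its part with $l=k$ is proportional to $\sum_e\omega^eq^{N(c(e))/4}s_{k,e}$. Note that $N(c(e))-2\nu(c(e))$ is independent of $e$.

By Proposition \ref{triangular}(a), there is therefore a scalar $x$ such that
\[
\phi=Q_b-x\sum_e\omega^e(\sqrt q)^{\nu(c(e))}K_{k,e}(w)
\]
involves only sequences $l>k$. By (\ref{lower}) and Proposition \ref{triangular}(b), $\Omega\phi$ involves only sequences $l\le k$. Thus $\langle\Omega\phi,\phi\rangle=0$, and $\phi=0$. The trivial character has coefficient $1$ in $Q_b$, so Proposition \ref{triangular}(c) gives $x=q^{d(k)}$.
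\end{proof}

We turn to arbitrary characters and classes. Let $\hat L$ be the direct limit, under the norm maps, of the character groups of the $\F_{q^m}^\times$. Let $\Theta$ be the set of orbits in $\hat L\setminus\{1\}$ under $q$-th powers and inversion, and define $d(\varphi)$ and $\epsilon(\varphi)$ for $\varphi\in\Theta$ as for $\Phi$. The surjection $\F_{q^{2m}}^\times\to T_m^\epsilon$, $x\mapsto x^{1+\epsilon q^m}$, identifies $\Irr T_m^\epsilon$ with $\{\theta\in\hat L\mid\theta^{q^m}=\theta^\epsilon\}$.

The real-valued irreducible characters of $G_n$, and also those of $U_n$, are indexed by the families of partitions
\[
\blambda=\bigl(\lambda;(\lambda(\varphi))_{\varphi\in\Theta}\bigr),\qquad|\lambda|+\sum_\varphi2d(\varphi)|\lambda(\varphi)|=n
\]
(see \cite[Section 3]{GV}). We use the convention of \cite{LSr}. Up to sign, the character is Lusztig induced from the Levi subgroup $\GL(|\lambda|)\times H$, where $H=\prod_\varphi\GL(|\lambda(\varphi)|)^{2d(\varphi)}$. The inducing character is the unipotent character with the given labels, multiplied by the linear character of $H$ defined by the orbits $\varphi$. With new alphabets $Y_\varphi$, put
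\[
s_{\blambda}=s_{\lambda^0}(X)s_{\lambda^1}(Y)[c]\prod_\varphi s_{\lambda(\varphi)}(Y_\varphi).
\]
For $1\ne\theta\in\Irr T_m^\epsilon$ in the orbit $\varphi$, put $\hat p_m^\epsilon(\theta)=p_{m/d(\varphi)}(Y_\varphi)$. For the identity element and the trivial character, put
\[
p_m^+(1)=\hat p_m^+(1)=p_m(X)+p_m(Y),\qquad p_m^-(1)=\hat p_m^-(1)=(-1)^n(p_m(Y)-p_m(X)).
\]
Let $\ch$ be the substitution which fixes the symbols $[c]$ and acts on power sums by
\[
p_m^\epsilon(\alpha)\longmapsto\sum_{\theta\in\Irr T_m^\epsilon}\theta(\alpha)\,\hat p_m^\epsilon(\theta)\qquad(\alpha\in T_m^\epsilon).
\]

\begin{theorem} \label{table}
Let $q$ be even. Each real-valued irreducible character of $G_n$ has an extension $\tchi^{\blambda}$ to $G_n\langle\tau\rangle$ such that the following holds. If $b$ is a form of dimension $n$, with unipotent component $b(k,\omega)$ and Jordan types $\mu(f)$, then
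\[
\sum_{\blambda}\tchi^{\blambda}(b)\,s_{\blambda}
=\ch\Bigl(q^{d(k)}\sum_{e\in\cE(k)}\omega^e(\sqrt q)^{\nu(c(e))}K_{k,e}(q^{-1})\prod_{f\in\Phi}\tH_{\mu(f)}\bigl(X_f;\epsilon(f)q^{d(f)}\bigr)\Bigr).
\]
The same formula, with $\sqrt{-q}$ in place of $\sqrt q$, holds for suitable extensions of the real-valued irreducible characters of $U_n$ to $U_n\langle\tau\rangle$.
\end{theorem}

\begin{proof}
We first show that the operators $R_T(\theta)$ factor. Suppose that every factor of $T=\prod T_{m_i}^{\epsilon_i}$ is non-trivial, and allow either family of groups and any ordering of the coordinate lines. Choose $\alpha\in T$ with all $\alpha_i\ne1$. By Proposition \ref{charformula}, $\sum_\theta\overline{\theta(\alpha)}R_T(\theta)=\prod p_{m_i}^{\epsilon_i}(\alpha_i)$. Applying $\pr$ and using (\ref{intertwine}), we find that $R_T(1)=\prod P_{m_i}^{\epsilon_i}$ on $\cU$.

Restriction to unipotent forms is a bijection $\cU\to\cC^{\un}$, by Lemma \ref{orthogonality}, and it intertwines $R_T(1)$ with $|T|^{-1}\rho_T$. So the operators $\rho_{T_m^\epsilon}$ commute, and $\rho_T$ is their product. Consequently $R_T(\theta)$ is the product of the commuting operators $R_{T_{m_i}^{\epsilon_i}}(\theta_i)$, and it is the same for the linear and the unitary groups.

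Now fix $\blambda$. The Levi subgroup $\GL(|\lambda|)\times H$, together with a parabolic subgroup containing it, can be chosen stable under a rational element of the outer coset which exchanges the factors of $H$ in pairs. The relevant cohomology is irreducible and lies in one degree. So Lusztig induction on the coset takes an extension of the inducing character to an extension of the induced one, up to sign.

By Lemma \ref{shintani} with $F_1=F^2$, an extension of the unipotent character of $H$ is, up to sign, the corresponding unipotent character of $H_0$ evaluated on squares. (For two Frobenius orbits of factors which are exchanged, this is immediate.) On the factor belonging to $\varphi$, that character is, up to sign, the combination of Deligne--Lusztig characters with coefficients $z_\rho^{-1}\langle s_{\lambda(\varphi)},p_\rho\rangle$ \cite{LSr}. Lemma \ref{lefschetz} lifts this identity to the coset of $H$. On the same factor, the linear character extends as $\theta\circ\det$ evaluated on squares, with $\theta\in\varphi$. Its restriction to a torus factor $T_{dj}^{\epsilon^j}$, where $d=d(\varphi)$ and $\epsilon=\epsilon(\varphi)$, is again $\theta$. By transitivity and the first part of the proof, we may therefore take
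\begin{equation} \label{extension}
\tchi^{\blambda}=\prod_\varphi s_{\lambda(\varphi)}\Bigl[p_j\mapsto R_{T_{dj}^{\epsilon^j}}(\theta)\Bigr]\bigl(s_{\lambda^0}(X)s_{\lambda^1}(Y)[c]\bigr).
\end{equation}

For $U_n$, the same argument gives the extension $\zeta_\lambda\tchi^{\blambda}$, with $\zeta_\lambda$ as in Lemma \ref{shintani} for $(F,\tF)$. The unipotent character $\psi_\lambda$ of a unitary group has Frobenius--Schur indicator $(-1)^{\nu(c)}$. This is due to Ohmori \cite{ohmori} for cuspidal characters, and it passes to their Harish-Chandra series \cite{geck}. By \cite[Theorem 6.1 and Lemma 6.1]{GV}, the values of $\tpsi_\lambda$ on the coset are real if the indicator is $1$, and purely imaginary if it is $-1$. Hence $\zeta_\lambda=\pm(\sqrt{-1})^{\nu(c)}$, and the statement for $U_n$ follows from that for $G_n$.

Identify $\tchi^{\blambda}$ with $s_{\blambda}$. By (\ref{extension}) and Proposition \ref{surgery}, the operator $R_{T_m^\epsilon}(\theta)$ becomes multiplication by $\hat p_m^\epsilon(\theta)$ for every $\theta$. Thus the operator (\ref{fourier}) becomes multiplication by $\ch p_m^\epsilon(\alpha)$, since $\theta$ and $\bar\theta$ lie in the same orbit.

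Let $b_0$ be unipotent, and write $Q_{b_0}$ as a sum of polynomials in the $P_m^\epsilon$ applied to the vectors $[c]$. Replace each $P_m^\epsilon$ by $\rho_{T_m^\epsilon}$. By Lemma \ref{orthogonality} and (\ref{intertwine}), the result lies in $\cC^{\un}$ and has projection $Q_{b_0}$, so it equals $\delta_{b_0}$. Hence $\delta_{b_0}$ is identified with $\ch Q_{b_0}$. By (\ref{factor}) and Theorem \ref{unipotentvalues}, $\delta_b$ is identified with the right side of the stated formula. Its coefficients are real, and $\delta_b=\sum\overline{\tchi^{\blambda}(b)}\,\tchi^{\blambda}$, so the theorem follows.
\end{proof}

The passage from $\sqrt q$ to $\sqrt{-q}$ is the substitution predicted in \cite[Section 1]{GV}. We close with two examples.

For $n=4$ every partition has charge $0$, and Theorem \ref{unipotentvalues} gives the following values.
\[
\begin{array}{c|ccccc}
k& s_2(Y)& s_1(X)s_1(Y)& s_2(X)& s_{11}(Y)& s_{11}(X)\\ \hline
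(3,1)&1&0&0&0&0\\
(1,3),\ \omega=\pm1&1&q&\omega q&0&0\\
(1,1,1,1)&1&q&0&q^2&0\\
(-1,3,-1,3)&1&q+q^3&q^2&q^2&q^4
\end{array}
\]
When $q=2$ we have $G_4\langle\tau\rangle\cong S_8$. The columns are then the values of characters of degrees $1$, $20$, $14$, $56$ and $64$ on the five classes of odd permutations of $2$-power order.

For $n=2m+1\ge3$, the elements whose squares are regular unipotent form the two classes with $k=(n)$, and
\[
Q_{b(k,\omega)}=h_m(X)[1]+\omega\sqrt q\,h_{m-1}(Y)[-1].
\]
The second term shows that an extended character of even degree can be non-zero on these classes. So the characteristic two statement in Theorem 7.1 of the April 2007 version of \cite{GV} needs to be amended. The smallest instance is $G_3\langle\tau\rangle\cong{\rm PGL}(2,\F_7)$ for $q=2$, where the extensions of the character of degree $6$ take the values $\pm\sqrt2$ on the elements of order $8$.

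\end{document}
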